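\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb,cite}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\p}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\dott}{\,\cdot\,}
\newcommand{\loc}{{\rm loc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\col}[2]{\left[\begin{smallmatrix}#1\\#2\end{smallmatrix}\right]}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
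\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title[The $\cA$-Equation without Regularity]{The $\cA$-Equation for Dirac-Type Systems\\ without Regularity Hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gesztesy and Sakhnovich proved that the $\cA$-equation for Dirac-type systems with $m_1\times m_2$ potentials is uniquely solvable for $C^1$ initial data satisfying a positivity condition $S_T>0$. We remove the smoothness hypothesis entirely. We write the equation in a gauge-invariant form and give a necessary and sufficient condition for its solvability with arbitrary contractive distributional data. The solution is always unique. Positivity alone implies solvability, and the Hamiltonian obtained is then locally a matrix $A_2$ weight. For integrable data, the original equation is solvable on $x+\ell\le T$ if and only if $S_T>0$, and the potential belongs to $L^p$, $1\le p\le\infty$, exactly when the data do. The corresponding statement for measures is false: we construct a finite measure satisfying the positivity condition which is not the $\cA$-function of any measure-valued potential.
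\end{abstract}

\maketitle

{\scriptsize\tableofcontents}

\section{Introduction}\label{s1}

In Simon's approach \cite{Si99} (see also \cite{GS00}) to the inverse problem for half-line Schr\"odinger operators, the potential is the boundary value $A(0,x)$ of a solution of
\[
\frac{\p A}{\p x}(\alpha,x)=\frac{\p A}{\p\alpha}(\alpha,x)+\int_0^\alpha A(\beta,x)A(\alpha-\beta,x)\,d\beta .
\]
The initial value is an inverse Laplace transform of the Weyl--Titchmarsh function. Remling \cite{Re03} showed that a positivity condition singles out the initial values belonging to locally integrable potentials.

Gesztesy and Sakhnovich \cite{GS20} carried this approach over to the Dirac-type system
\begin{equation}\label{dirac}
Y'(x,z)=i(zJ+JV(x))Y(x,z),\quad J=\begin{bmatrix}I_{m_1}&0\\0&-I_{m_2}\end{bmatrix},\quad V=\begin{bmatrix}0&v\\v^*&0\end{bmatrix}
\end{equation}
on $[0,\infty)$, where $v$ is an $m_1\times m_2$ matrix function. Let $u(x,z)$ be the fundamental solution with $u(0,z)=I$. For $v\in L^1_\loc$ there is a unique \emph{Schur function} $\vp$ (a holomorphic, contractive $m_2\times m_1$ matrix function on $\bbC_+$) with $u(\dott,z)\col{I}{\vp(z)}\in L^2((0,\infty))$; see \cite[Sect.~2.2]{SSR13}. It is called the Weyl--Titchmarsh function. If $\vp_\ell$ is the Weyl--Titchmarsh function of $v(\dott+\ell)$, the $\cA$-function is defined by
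\begin{equation}\label{Phi}
\vp_\ell(z)=2iz\int_0^\infty e^{2ixz}\Phi(x,\ell)\,dx,\qquad \cA(x,\ell)=\frac{\p}{\p x}\Phi(x,\ell).
\end{equation}
The main result of \cite{GS20}, Theorem 1.6 there, has two parts. If $v\in C^1$, then $\cA(\dott,\dott)$ is of class $C^1$ and solves the $\cA$-equation
\begin{equation}\label{Aeq}
\frac{\p}{\p\ell}\cA(x,\ell)=\frac{\p}{\p x}\cA(x,\ell)+\int_0^x\cA(x-t,\ell)\cA(0,\ell)^*\cA(t,\ell)\,dt .
\end{equation}
Conversely, let $\cA\in C^1([0,\infty))$ be such that the operators
\begin{equation}\label{S}
(S_Tf)(x)=f(x)-\int_0^T\int_0^{\min(x,t)}\cA(x-r)\cA(t-r)^*\,dr\,f(t)\,dt
\end{equation}
in $L^2((0,T))$ satisfy $S_T>0$ (i.e., $S_T\ge\ve I$ for some $\ve>0$) for all $T$. Then \eqref{Aeq} has a unique $C^1$ solution with $\cA(\dott,0)=\cA$, and it is the $\cA$-function of the $C^1$ potential $v=-i\cA(0,\dott)^*$.

The condition $S_T>0$ makes sense for any distribution $\cA$. We determine what it implies when nothing else is assumed. This requires some definitions.

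\begin{notation}\label{n1}
Put $\wh f(z)=\int_0^\infty e^{2ixz}f(x)\,dx$. A Schur function $\vp$ defines a contraction $W$ between vector-valued $L^2$ spaces on $(0,\infty)$ by $\wh{Wf}=-\vp\wh f$. It is the convolution with the distribution $\cA=\Phi'$, where $\vp=2iz\wh\Phi$. Its compression $W_T$ to $(0,T)$ depends only on $\Phi|_{(0,T)}=W_TI_{m_1}$. By the Paley--Wiener theorem, every distribution on $[0,\infty)$ for which all $W_T$ are contractions arises in this way. In agreement with \eqref{S}, we set
\[
S_T=I-W_TW_T^*,\qquad \Pi=\begin{bmatrix}\Phi&I_{m_2}\end{bmatrix}.
\]
Regarding $\Pi$ as an operator from $\bbC^{m_1+m_2}$ to $L^2((0,\ell))$, we define
\begin{equation}\label{B}
\xi^*B(\ell)\xi=\sup_{h\in L^2((0,\ell))}\big[2\Re(\Pi\xi,h)-(S_\ell h,h)\big]\in[0,\infty],\qquad \xi\in\bbC^{m_1+m_2}.
\end{equation}
The form $B(\ell)$ is nondecreasing in $\ell$, and $B(\ell)=\Pi^*S_\ell^{-1}\Pi$ if $S_\ell>0$.
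\end{notation}

For rough data there need not be a potential (see Theorem \ref{MT3}), so we change the gauge. The function $w(x,z)=u(x,0)^{-1}u(x,z)$ solves
\begin{equation}\label{can}
w'(x,z)=izJG(x)w(x,z),\qquad w(0,z)=I,
\end{equation}
with the Hamiltonian $G=u(\dott,0)^*u(\dott,0)$, which satisfies $GJG=J$.

\begin{definition}\label{d1}
Let $\cG$ be the set of all $G\in L^1_\loc([0,\infty))$ with $G>0$ and $GJG=J$ a.e. For $G\in\cG$ we call \eqref{can} a generalized Dirac-type system. Its Weyl--Titchmarsh function is the Schur function $\vp$ for which $\psi=w\col{I}{\vp}$ satisfies $\int_0^\infty\psi^*G\psi\,dx<\infty$, $z\in\bbC_+$.
\end{definition}

This function exists and is unique (Lemma \ref{lW}), and for \eqref{dirac} it is the one defined above. The elements of $\cG$ are parametrized by
\begin{equation}\label{kappa}
G=J+2\begin{bmatrix}\ka&I\end{bmatrix}^*D\begin{bmatrix}\ka&I\end{bmatrix},\qquad \|\ka\|<1\text{ a.e.},\quad D=(I-\ka\ka^*)^{-1}\in L^1_\loc .
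\end{equation}
In this gauge the $\cA$-equation becomes
\begin{equation}\label{Geq}
\frac{\p}{\p\ell}\Psi(x,\ell)=\Psi'(x,\ell)-\int_0^x\Psi'(x-t,\ell)\ka(\ell)^*D(\ell)\Psi'(t,\ell)\,dt,\qquad \ka(\ell)=\Psi(0,\ell),
\end{equation}
where $\Psi'=\p\Psi/\p x$ and $\Psi(\dott,0)=\Phi$.

\begin{definition}\label{d2}
A solution of \eqref{Geq} is a family $\Psi(\dott,\ell)$, $\ell\ge0$, with the following properties.\\[1mm]
$(a)$ Each $\theta_\ell=2iz\wh\Psi(\dott,\ell)$ is a Schur function, and $\ell\mapsto\theta_\ell(z)$ is locally absolutely continuous for every $z\in\bbC_+$.\\[1mm]
$(b)$ The boundary value $\ka(\ell)=\lim_{y\to\infty}2y\int_0^\infty e^{-2xy}\Psi(x,\ell)\,dx$ exists a.e.\ and satisfies the conditions in \eqref{kappa}.\\[1mm]
$(c)$ For each $z\in\bbC_+$, the Laplace transform of \eqref{Geq} in $x$ holds for a.e.\ $\ell$. Here $\Psi'$ is the distributional derivative of $\Psi-\ka$, extended by zero to $x<0$.
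\end{definition}

For the system \eqref{dirac}, $\theta_\ell$ will be the image of $\vp_\ell$ under the linear fractional map with matrix $u(\ell,0)^{-1}$. Thus \eqref{Aeq} and \eqref{Geq} describe the same flow. Our principal result assumes no regularity.

\begin{theorem}\label{MT1}
Let $\vp=2iz\wh\Phi$ be a Schur function. The following are equivalent.\\[1mm]
$(i)$ $\vp$ is the Weyl--Titchmarsh function of some $G\in\cG$.\\
$(ii)$ Equation \eqref{Geq} has a solution with $\Psi(\dott,0)=\Phi$.\\
$(iii)$ $B$ is finite and locally absolutely continuous on $[0,\infty)$.\\[1mm]
In this case $G$ and $\Psi$ are unique, $G=J+2B'$, and \eqref{kappa} holds with $\ka=\Psi(0,\dott)$.

If $S_T>0$ for all $T>0$, then $(i)$--$(iii)$ hold. Moreover, the averages of $G$ over intervals $\Delta\subseteq[0,T]$ then satisfy the matrix $A_2$ condition
\begin{equation}\label{A2}
\big\|\langle G\rangle_\Delta^{1/2}\langle G^{-1}\rangle_\Delta^{1/2}\big\|\le c_T:=1+4\|S_T^{-1}\|^{1/2}.
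\end{equation}
\end{theorem}

Positivity is not necessary here, since $\cG$ contains Hamiltonians that are not $A_2$ weights. It is necessary for integrable data and the original equation \eqref{Aeq}, which we integrate along characteristics.

\begin{definition}\label{d3}
Let $\cX$ be the space of continuous maps $[0,T]\ni\ell\mapsto\cA(\dott,\ell)\in L^1((0,T))$ with $\cA(x,\ell)=0$ for $x+\ell>T$. A solution of \eqref{Aeq} on the triangle $x+\ell\le T$ with initial value $\cA\in L^1((0,T))$ is a pair $\cA(\dott,\dott)\in\cX$, $q\in L^1((0,T))$ such that
\begin{align}
\cA(r-\ell,\ell)&=\cA(r)+\int_0^\ell Q(r-s,s)\,ds\quad(\text{every }\ell,\text{ a.e. }r\in(\ell,T)),\label{m1}\\
q(r)&=\cA(r)+\int_0^rQ(r-s,s)\,ds\quad(\text{a.e. }r\in(0,T)),\label{m2}
\end{align}
where $Q(x,s)=\int_0^x\cA(x-t,s)q(s)^*\cA(t,s)\,dt$. We write $\cA(0,\dott):=q$.
\end{definition}

Equation \eqref{m2} says that $q$ is the boundary value along characteristics. For $C^1$ functions the definition reduces to \eqref{Aeq}.

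\begin{theorem}\label{MT2}
Let $T\in(0,\infty)$ and $\cA\in L^1((0,T))$.\\[1mm]
$(i)$ Equation \eqref{Aeq} has a solution on $x+\ell\le T$ with initial value $\cA$ if and only if $S_T>0$. The solution is unique. It is the restriction of the $\cA$-function of any $v\in L^1_\loc$ with $v=-i\cA(0,\dott)^*$ on $(0,T)$.\\[1mm]
$(ii)$ The map $v\mapsto\cA$ is a bijection of $L^1((0,T))$ onto $\{\cA\in L^1((0,T))\,|\,S_T>0\}$, locally Lipschitz together with its inverse. For $1\le p\le\infty$, one has $v\in L^p((0,T))$ if and only if $\cA\in L^p((0,T))$.\\[1mm]
$(iii)$ $\|W_T\|\le\tanh\int_0^T\|v(x)\|\,dx$.
\end{theorem}

It is natural to expect that measures $\cA$ with $S_T>0$ likewise correspond to measure-valued potentials, whose Hamiltonians have locally bounded variation (cf.\ \cite[Theorem 2.2]{Ze25}). This is false.

\begin{theorem}\label{MT3}
Let $m_1=m_2=1$. There is a finite real measure $\cA$ without atoms, compactly supported in $(0,\infty)$, such that $S_T\ge(15/16)I$ for all $T$, but its Hamiltonian $G$ is not equal a.e.\ to a function of bounded variation on $[0,3]$.
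\end{theorem}

The inverse problem can therefore be summarized as follows.

\medskip\noindent
\fbox{\begin{minipage}{346pt}
\vspace{-6pt}
\begin{align*}
&\text{any }\cA\text{ with all }S_T>0\xrightarrow{\text{by \eqref{Geq}}}\ka=\Psi(0,\dott)\xrightarrow{\text{by \eqref{kappa}}}G\in\cG,\\
&\cA\in L^p_\loc\text{ with all }S_T>0\xrightarrow{\text{by \eqref{Aeq}}}v=-i\cA(0,\dott)^*\in L^p_\loc .
\end{align*}
\end{minipage}}
\medskip

\begin{remark}\label{r1}
$(i)$ For rectangular $v\in L^2_\loc$, A.~Sakhnovich \cite{Sa15,Sa16} characterized the Weyl--Titchmarsh functions and proved the formula for $G$ in terms of $(\Pi^*S_\ell^{-1}\Pi)'$, which comes from the method of operator identities \cite{SSR13}. For square potentials, Mykytyuk and Puyda \cite{MP14} showed that Krein's accelerants in $L^p$ correspond homeomorphically to potentials in $L^p$, $1\le p<\infty$; see also \cite{AHM05,De06}. Theorem \ref{MT2}\,$(ii)$ is the $\cA$-function counterpart of their result. Scalar measure-valued potentials are studied in \cite{BG25,Ze25}.\\[1mm]
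$(ii)$ The closest predecessors of Theorem \ref{MT1} concern $2\times2$ canonical systems, for which the Krein--de Branges theory gives existence and uniqueness of a Hamiltonian. Bessonov and Romanov \cite{BR16} treated sampling spectral measures. Bessonov obtained absolute continuity and an $A_2$ bound for even sampling measures \cite{Be18} and for weights bounded above and below \cite{Be19}. We use his scheme of smoothing, a uniform $A_2$ bound, a weak limit, and a computation of exponential type. His proofs rely on de Branges' ordering theorem and the type formula for $2\times2$ systems. In Sections \ref{s3} and \ref{s4} we replace these by arguments valid for all $m_1,m_2$. To our knowledge, Theorem \ref{MT1} is new for $m_1+m_2>2$, and Theorem \ref{MT3} is new as well.\\[1mm]
$(iii)$ Section \ref{s3} draws on Bennewitz's proof of local uniqueness \cite{Be01} and on the idea of the boundary control method \cite{Bel07}. Theorem \ref{MT3} is an instance of the Wiener--Pitt phenomenon \cite{WP38}. \hfill$\diamond$
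\end{remark}

Throughout, $q=-iv^*$, $\|\dott\|$ is the operator norm, and $\|\dott\|_p$ is the norm of $L^p((0,T))$. Matrix sizes are omitted from function spaces, and operators act on matrix functions columnwise. We write $|f|_G^2=f^*Gf$, and $L^2_G$ is the space with norm $(\int_0^\infty|f|_G^2\,dx)^{1/2}$. A \emph{mollifier} is a nonnegative $\rho\in C_0^\infty((0,\delta))$ with integral one.

\section{Preliminaries}\label{s2}

A matrix $G>0$ satisfies $GJG=J$ if and only if $X=\log G$ anticommutes with $J$. In that case $G=U^*U$ with $U^*JU=J$, for instance with $U=G^{1/2}$. If $\beta$ and $\gamma=[\gamma_1\ \gamma_2]$ are the block rows of $U$, then
\begin{equation}\label{H}
H:=(G-J)/2=\gamma^*\gamma,\qquad H+J=\beta^*\beta,\qquad\gamma J\gamma^*=-I .
\end{equation}
Hence $\pm J\le G$ and $\tr(JH)=-m_2$. Also $\|G^{-1}\|=\|G\|$, since $G^{-1}=JGJ$. Putting $\ka=\gamma_2^{-1}\gamma_1$ gives \eqref{kappa}. Conversely, any strict contraction $\ka$ defines such a $U$ by $\beta=(I-\ka^*\ka)^{-1/2}[I\ \ka^*]$ and $\gamma=D^{1/2}[\ka\ I]$.

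Solutions $Y(\dott,z)$ of the differential equation in \eqref{can} obey
\begin{equation}\label{green}
\big(Y(\dott,\zeta)^*JY(\dott,z)\big)'=i(z-\bar\zeta)Y(\dott,\zeta)^*GY(\dott,z).
\end{equation}
In particular, $w(x,z)^{-1}=Jw(x,\bar z)^*J$.

\begin{lemma}\label{lS}
Every $G\in\cG$ is the limit in $L^1_\loc$ of the Hamiltonians $G_n$ of some potentials $v_n\in C^1$. If $G$ has bounded variation on $[0,T]$, one can arrange that $\sup_n\|v_n\|_1<\infty$.
\end{lemma}
\begin{proof}
Replace $X=\log G$ by zero where $\|X\|>M$ and for $x<0$, convolve with a mollifier, and exponentiate. Letting $\delta\to0$ and then $M\to\infty$, we obtain smooth $G_n\in\cG$ with $G_n(0)=I$ and $G_n\to G$ in $L^1_\loc$. If $G$ has bounded variation on $[0,T]$, the $G_n$ are uniformly bounded and have uniformly bounded variation there.

It remains to find the potential of a smooth $G\in\cG$ with $G(0)=I$. Solve $u'=\frac12uG^{-1}G'$, $u(0)=I$. Then $u^*u=G$, since both sides solve $P'=\frac12(G'G^{-1}P+PG^{-1}G')$. Moreover $uJu^*=J$, because $G'JG+GJG'=0$. Thus $u'u^{-1}=\frac12(u^*)^{-1}G'u^{-1}$ is Hermitian and anticommutes with $J$. So it equals $iJV$, with $\|v\|\le\frac12\|G\|\,\|G'\|$.
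\end{proof}

\begin{lemma}\label{lW}
$(i)$ Each $G\in\cG$ has a unique Weyl--Titchmarsh function. It is characterized by $\psi(x,z)^*J\psi(x,z)\ge0$ for all $x\ge0$, $z\in\bbC_+$.\\[1mm]
$(ii)$ Let $G_n\in\cG$, $G\in L^1_\loc$, and $\int_0^xG_n\to\int_0^xG$ for all $x$. Then $w_n(x,z)\to w(x,z)$. If $G\in\cG$, then $\vp_n\to\vp$ locally uniformly.\\[1mm]
$(iii)$ If Schur functions $\vp_n$ converge locally uniformly to $\vp$, then $W_{n,T}\to W_T$ and $W_{n,T}^*\to W_T^*$ strongly. In particular, $\Phi_n\to\Phi$ in $L^2_\loc$.
\end{lemma}
\begin{proof}
For a vector solution $Y$ and $y=\Im z>0$, \eqref{green} gives
\begin{equation}\label{energy}
(Y^*JY)'=-2y|Y|_G^2\le-2y|Y^*JY| .
\end{equation}
Hence $Y\in L^2_G$ if and only if $Y^*JY\ge0$ on $[0,\infty)$. In particular, $w\col0\xi\notin L^2_G$ for $\xi\ne0$, which proves uniqueness.

In $(ii)$, the nondecreasing functions $\int_0^xG_n$ converge locally uniformly, because their limit is continuous. So the $w_n(\dott,z)$ are locally bounded and equicontinuous. Every limit point solves the integral form of \eqref{can}, whence $w_n\to w$. Every limit point of the normal family $\vp_n$ then satisfies $\psi^*J\psi\ge0$. This proves $(ii)$ and, by Lemma \ref{lS}, existence in $(i)$.

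Finally, $e^{-2x}W_Te^{2x}$ is the compression of the Fourier multiplier $-\vp(\dott+i)$. Dominated convergence gives $(iii)$.
\end{proof}

We use the smooth theory in the following form; see Proposition 3.1 and Sections 3 and 6 of \cite{GS20}, including Remark 6.4 there. Our $\cI$ and $K$ are $i$ times the operators in \cite{GS20}.

\begin{proposition}[\cite{GS20,Sa15}]\label{pGS}
Let $v\in C^1$ and $\gamma=[0\ I]u(\dott,0)$. In $L^2((0,T))$ put
\[
(\cI f)(x)=\int_0^xf(t)\,dt,\qquad(Kf)(x)=-\gamma(x)J\int_0^x\gamma(t)^*f(t)\,dt .
\]
Then $S_T>0$. Let $\Gamma_\ell(x,t)$ be the continuous kernel of $S_\ell^{-1}-I$, and put $E(x,t)=\Gamma_x(x,t)$ and $(Ef)(x)=f(x)+\int_0^xE(x,t)f(t)\,dt$. Then $E$ and $E^{-1}$ are bounded and lower triangular, and
\begin{equation}\label{E}
K=E\cI E^{-1},\qquad\gamma=E\Pi,\qquad S_T^{-1}=E^*E,\qquad q=E\cA .
\end{equation}
Conversely, every $\cA\in C^1([0,T])$ with $S_T>0$ is the restriction to $[0,T]$ of $\cA(\dott,0)$ for some $v\in C^1$.
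\end{proposition}

The function $w^\circ=e^{-ixz}w$ solves $(w^\circ)'=2izJHw^\circ$. For $v\in C^1$, \eqref{E} therefore yields
\begin{equation}\label{Theta}
\gamma w^\circ(\dott,z)=(I+2izK)^{-1}\gamma=E\Theta(z),\qquad\Theta(z):=(I+2iz\cI)^{-1}\Pi .
\end{equation}
Using \eqref{E} on $(0,\ell)$, we obtain for such $v$
\begin{align}
\int_0^\ell H(x)\,dx&=\Pi^*S_\ell^{-1}\Pi=B(\ell),\label{f1}\\
w^\circ(\ell,z)&=I+2izJ\Pi^*S_\ell^{-1}\Theta(z),\label{f2}\\
\Theta(z)^*S_\ell^{-1}\Theta(z)&=\int_0^\ell(w^\circ)^*Hw^\circ dx=\frac{J-w^\circ(\ell,z)^*Jw^\circ(\ell,z)}{4\Im z}.\label{f3}
\end{align}

\begin{lemma}\label{lA}
Let $\vp$ be a Schur function with finite $B$. There are potentials $v_n\in C^1$ such that $\vp_n\to\vp$ locally uniformly, $\|W_{n,T}\|\le\|W_T\|$ for all $T$, and $B_n(\ell)\to B(\ell)$ for all rational $\ell$.
\end{lemma}
\begin{proof}
For $0<r<1$, the Schur function $r\vp$ has the data $I-r^2W_\ell W_\ell^*$ and $\Pi\diag(rI,I)$. By \eqref{B}, $\Pi^*(I-r^2W_\ell W_\ell^*)^{-1}\Pi$ increases to $B(\ell)$ as $r\uparrow1$. So the $B$-function of $r\vp$ tends to $B$.

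For a mollifier $\rho$, the Schur function $r\wh\rho\vp$ has the smooth $\cA$-function $r\Phi*\rho'$, and its operator $W_T$ has norm at most $r\|W_T\|<1$. By \cite[Theorem 1.6]{GS20}, it belongs to a $C^1$ potential. As $\delta\to0$, its $B$-function tends to that of $r\vp$, by Lemma \ref{lW}\,$(iii)$ and the uniform bound $S_\ell\ge(1-r^2)I$. A diagonal choice completes the proof.
\end{proof}

\section{The $\cA$-Function for Generalized Systems: Part I}\label{s3}

In this section we prove uniqueness and the implication $(i)\Rightarrow(iii)$ in Theorem \ref{MT1}. Let $G\in\cG$.

\begin{lemma}\label{lT}
For all $\ell,\ve>0$ there is $C$ such that $\|w(x,z)\|\le Ce^{x|\Im z|+\ve|z|}$ for $0\le x\le\ell$ and $z\in\bbC$.
\end{lemma}
\begin{proof}
There is a step function $G_0\in\cG$ with $\int_0^\ell\|G_0^{-1/2}GG_0^{-1/2}-I\|\,dx<\ve$. Indeed, first replace $\log G$ by zero where its norm is large. Then approximate the result boundedly a.e.\ by step functions and use dominated convergence. On each of the finitely many intervals where $G_0$ is constant, $Z=G_0^{1/2}w$ solves $Z'=izJG_0^{-1/2}GG_0^{-1/2}Z$. Gronwall's inequality gives the claim.
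\end{proof}

For $\Im z<0$ put $\psi(x,z)=w(x,z)\col{\vp(\bar z)^*}{I}$. By \eqref{green}, its range is the $J$-orthogonal complement of the range of $\psi(x,\bar z)$, so $\psi^*J\psi\le0$. Now \eqref{energy} and its analog in the lower half-plane give
\begin{equation}\label{dec1}
\int_\ell^\infty\psi(x,z)^*G(x)\psi(x,z)\,dx\le\frac{e^{-2\ell|y|}}{2|y|}I,\qquad y=\Im z\ne0 .
\end{equation}
We have $\|\psi(\ell,z)\xi\|\le\int_\ell^{\ell+1}(\|\psi\xi\|+\|\psi'\xi\|)\,dx$ and $\|G^{-1}\|=\|G\|$. Thus \eqref{dec1} implies
\begin{equation}\label{dec2}
\|\psi(\ell,iy)\|\le(1+|y|)\bigg(\int_\ell^{\ell+1}\|G\|\,dx\bigg)^{1/2}e^{-\ell|y|},\qquad|y|\ge1 .
\end{equation}
Since $|\psi^*J\psi|$ is integrable, \eqref{green} also gives
\begin{equation}\label{gram}
\int_0^\infty\psi(x,\zeta)^*G(x)\psi(x,z)\,dx=\frac{i\psi(0,\zeta)^*J\psi(0,z)}{z-\bar\zeta}.
\end{equation}
The left side is holomorphic in $z$, so the identity extends to $z=\bar\zeta$ by continuity. The right side depends only on $\vp$. For $f\in L^2_G$ put
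\[
(\cF f)(z)=\int_0^\infty\psi(t,\bar z)^*G(t)f(t)\,dt,\qquad z\in\bbC\setminus\bbR .
\]

\begin{lemma}\label{lU}
If $f\in L^2_G$ and $(\cF f)(iy)=O(e^{-\ell|y|})$ as $y\to\pm\infty$, then $f=0$ a.e.\ on $(0,\ell)$.
\end{lemma}
\begin{proof}
By \eqref{dec1} we may assume that $f=0$ on $(\ell,\infty)$. Put
\[
g(x,z)=\int_0^xw(t,\bar z)^*G(t)f(t)\,dt,\qquad Y(x,z)=w(x,z)Jg(x,z).
\]
Then $Y'=izJGY+JGf$ and $Y(0,z)=0$.

{\bf Step 1.} Let $g_1,g_2$ be the blocks of $g(\ell,z)$. For $\Im z>0$ one has $\cF f=\vp g_1+g_2$, and for $\Im z<0$ one has $\cF f=g_1+\vp(\bar z)^*g_2$. Consequently,
\[
Y(\ell,z)=\begin{cases}\psi(\ell,z)g_1-w(\ell,z)\col0I(\cF f)(z),&\Im z>0,\\[1mm]
-\psi(\ell,z)g_2+w(\ell,z)\col I0(\cF f)(z),&\Im z<0 .\end{cases}
\]
Lemma \ref{lT}, \eqref{dec2}, and the hypothesis show that $Y(\ell,iy)=O(e^{\ve|y|})$ for every $\ve>0$.

{\bf Step 2.} For $z=iy$ put $e=-\operatorname{sgn}(y)Y^*JY$. Then $e(0)=0$, $e\le|Y|_G^2$, and
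\begin{equation}\label{e}
e'\ge2|y||Y|_G^2-2|Y|_G|f|_G\ge|y||Y|_G^2-|f|_G^2/|y| .
\end{equation}
In particular $e'\ge|y|e-|f|_G^2/|y|$. For $a<\ell$, Step 1 therefore gives
\[
e(a)\le e^{-|y|(\ell-a)}e(\ell)+\|f\|_{L^2_G}^2/|y|\le C/|y|\qquad(|y|\ge1).
\]
Integrating \eqref{e} over $(0,a)$, we find $\int_0^a|Y(x,iy)|_G^2\,dx=O(y^{-2})$.

{\bf Step 3.} For $f_0\in L^2_G$, the entire function $\Xi(z)=\int_0^af_0^*GY(\dott,z)\,dx$ has exponential type. It tends to zero along the imaginary axis by Step 2. On the real axis it is $O(e^{\ve|z|})$ for every $\ve>0$, by Lemma \ref{lT}. By the Phragm\'en--Lindel\"of theorem it has type zero. A function of type zero that is bounded on a line is constant, so $\Xi=0$. Thus $Y(x,0)=J\int_0^xGf\,dt$ vanishes for $x<a$, and $a<\ell$ was arbitrary.
\end{proof}

\begin{proposition}\label{pL}
Let $G_n,G\in\cG$. Suppose that $\vp_n\to\vp$ locally uniformly and that $G_n$ is bounded in $L^1_\loc$. Then for all $\ell$ and $\xi$,
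\[
\int_0^\ell\xi^*G\xi\,dx\le\liminf_{n\to\infty}\int_0^\ell\xi^*G_n\xi\,dx .
\]
\end{proposition}
\begin{proof}
Let $f$ equal $\xi$ on $(0,\ell)$ and zero elsewhere. Pass to a subsequence along which $\|f\|_{L^2_{G_n}}^2$ tends to its lower limit $c$ and $\cF_nf$ converges locally uniformly to some $F$. For finitely many nonreal $z_j$ and vectors $\xi_j$, the Cauchy--Schwarz inequality in $L^2_{G_n}$ and \eqref{gram} give, in the limit,
\[
\Big|\sum_j\xi_j^*F(z_j)\Big|^2\le c\,\Big\|\sum_j\psi(\dott,\bar z_j)\xi_j\Big\|_{L^2_G}^2 .
\]
By the Riesz representation theorem, $F=\cF g$ for some $g$ with $\|g\|_{L^2_G}^2\le c$. On the other hand,
\[
(\cF_nf)(z)=iz^{-1}[\psi_n(\ell,\bar z)-\psi_n(0,\bar z)]^*J\xi ,
\]
and the same formula holds for $\cF f$. Here $\psi_n(0,\bar z)\to\psi(0,\bar z)$, and \eqref{dec2} is uniform in $n$. Hence $\cF(g-f)(iy)=O(e^{-\ell|y|})$. Lemma \ref{lU} gives $g=\xi$ on $(0,\ell)$, so $\int_0^\ell\xi^*G\xi\,dx\le c$.
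\end{proof}

\begin{theorem}\label{tN}
If $\vp$ is the Weyl--Titchmarsh function of $G\in\cG$, then $B(\ell)=\int_0^\ell H\,dx$ for all $\ell$. In particular, $\Phi|_{(0,T)}$ determines $G|_{(0,T)}$.
\end{theorem}
\begin{proof}
First take $G_n$ from Lemma \ref{lS}. By Lemma \ref{lW}, the expression in brackets in \eqref{B} converges for each fixed $h$. So \eqref{f1} gives $B(\ell)\le\lim B_n(\ell)=\int_0^\ell H\,dx$, and $B$ is finite.

Now take the approximations from Lemma \ref{lA}. Their Hamiltonians are bounded in $L^1_\loc$ by \eqref{f1}. Proposition \ref{pL} gives $\int_0^\ell H\,dx\le B(\ell)$ for rational $\ell$. Since $B$ is monotone, equality holds for all $\ell$.
\end{proof}

\section{The $\cA$-Function for Generalized Systems: Part II}\label{s4}

We turn to existence. The main point is that the nonlinear constraint $GJG=J$ survives a weak limit.

\begin{theorem}\label{tS}
Let $\vp$ be a Schur function whose $B$ is finite and locally absolutely continuous. Then $G=J+2B'$ belongs to $\cG$, and $\vp$ is its Weyl--Titchmarsh function.
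\end{theorem}
\begin{proof}
{\bf Step 1.} Take $v_n$ from Lemma \ref{lA}. By \eqref{f1} and monotonicity, $\int_0^xG_n\to\int_0^xG$ for all $x$. Hence $w_n\to w$, and a.e.
\begin{equation}\label{weak}
\pm J\le G,\qquad\tr(JG)=m_1-m_2 .
\end{equation}
The inequalities imply $G>0$. Indeed, $G\ge0$, and $G\xi=0$ forces $\xi^*(G+J)\xi=0$, hence $J\xi=0$. Diagonalizing the forms $G$ and $J$ simultaneously, we write pointwise
\[
G=U^*\diag(\Lambda_1,\Lambda_2)U,\qquad U^*JU=J,
\]
with diagonal $\Lambda_j$ of size $m_j$. By \eqref{weak}, $\Lambda_j\ge I$ and $\tr\Lambda_1-\tr\Lambda_2=m_1-m_2$. It suffices to prove $\Lambda_2=I$ a.e. Then $\Lambda_1=I$, so $G\in\cG$, and Lemma \ref{lW}\,$(ii)$ identifies $\vp$ as its Weyl--Titchmarsh function.

{\bf Step 2.} Fix $\ell$. We claim that
\begin{equation}\label{type}
\log\|w(\ell,iy)\|\le\ell y+o(y),\qquad y\to+\infty .
\end{equation}
For a unit vector $\xi$ and $h\in L^2((0,\ell))$, introduce the row functions
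\[
k(z)=\frac{\xi^*J(w^\circ(\ell,z)-I)}{2iz},\qquad F_h(z)=\int_0^\ell h(x)^*\Theta(z)(x)\,dx .
\]
Put $d(h)=\xi^*B(\ell)\xi-2\Re(\Pi\xi,h)+(S_\ell h,h)$. By \eqref{B}, $\inf_hd(h)=0$.

For the $n$th system, \eqref{f2} gives $k_n-F_{h,n}=(S_{n,\ell}^{-1}\Pi_n\xi-h)^*\Theta_n(z)$. Also $d_n(h)=\|S_{n,\ell}^{1/2}(S_{n,\ell}^{-1}\Pi_n\xi-h)\|^2$, and $d_n(h)\to d(h)$. Apply the Cauchy--Schwarz inequality and \eqref{f3}, and let $n\to\infty$. This gives
\begin{equation}\label{kF}
\|k(z)-F_h(z)\|^2\le d(h)\,\frac{1+\|w^\circ(\ell,z)\|^2}{4\Im z},\qquad z\in\bbC_+ .
\end{equation}
So on the line $\Im z=1$ one has $\|F_h(z)\|\le C(1+\|w(\ell,z)\|)$, with one constant $C$ for all $h$ with $d(h)\le1$.

By \eqref{green}, $w(\ell,\dott)$ is $J$-contractive in $\bbC_+$. Its entries are therefore of bounded type, being rational functions of the entries of its contractive Potapov--Ginzburg transform (cf.\ \cite{AD08}). Thus $\log[C(1+\|w(\ell,\dott)\|)]$ is Poisson integrable on $\Im z=1$. Its Poisson integral $P$ in the half-plane $\Im z>1$ satisfies $P(iy)=o(y)$.

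Finally, $\Theta(z)(x)=\Pi(x)-2iz\int_0^xe^{-2iz(x-t)}\Pi(t)\,dt$, so $z^{-1}e^{2i\ell z}F_h(z)$ is bounded in $\Im z\ge1$. The logarithm of its norm is subharmonic, hence majorized by $P$. This means
\[
\|F_h(iy)\|\le ye^{2\ell y+P(iy)},\qquad y>1,\quad d(h)\le1 .
\]
Letting $d(h)\to0$ and using \eqref{kF}, we obtain the same bound for $k(iy)$. Since $\|w^\circ(\ell,iy)\|=e^{\ell y}\|w(\ell,iy)\|$, this proves \eqref{type}.

{\bf Step 3.} Let $Y=w(\dott,iy)\col0I$ with $y>0$, and put $M=-Y^*JY$. Then $M(0)=I$ and $M'=2yY^*GY$. The matrix $Z=UYM^{-1/2}$ satisfies $Z^*JZ=-I$. Its square lower block $Z_2$ thus has $Z_2^*Z_2\ge I$, and so $Z_2Z_2^*\ge I$. Consequently,
\[
(\log\det M)'=2y\tr\big(Z^*\diag(\Lambda_1,\Lambda_2)Z\big)\ge2y\tr(\Lambda_2Z_2Z_2^*)\ge2y\tr\Lambda_2 .
\]
By \eqref{type},
\[
2y\int_0^\ell\tr\Lambda_2\,dx\le\log\det M(\ell)\le2m_2\log\|w(\ell,iy)\|\le2m_2\ell y+o(y).
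\]
As $\Lambda_2\ge I$, it follows that $\Lambda_2=I$ a.e.
\end{proof}

\begin{theorem}\label{tP}
If $S_T>0$ for all $T$, then $B$ is locally absolutely continuous, and $G=J+2B'$ satisfies \eqref{A2}.
\end{theorem}
\begin{proof}
{\bf Step 1.} Suppose first that $v\in C^1$. Let a subscript $\Delta$ denote compression to $L^2(\Delta)$, where $\Delta\subseteq[0,T]$ is an interval. The operators in \eqref{E} are lower triangular, so $K_\Delta=E_\Delta\cI_\Delta(E^{-1})_\Delta$. Since $\|E\|^2=\|S_T^{-1}\|$ and $\|E^{-1}\|^2=\|S_T\|\le1$, we get
\[
\|K_\Delta\|\le\|S_T^{-1}\|^{1/2}|\Delta| .
\]
The operator $K_\Delta+K_\Delta^*$ has the kernel $-\gamma(x)J\gamma(t)^*$. Its nonzero eigenvalues are those of $-J\int_\Delta H\,dx$. Hence $J\langle G\rangle_\Delta=I+2J\langle H\rangle_\Delta$ has spectral radius at most $c_T$. This matrix is similar to the Hermitian matrix $\langle G\rangle_\Delta^{1/2}J\langle G\rangle_\Delta^{1/2}$. Since $\langle G^{-1}\rangle_\Delta^{1/2}=J\langle G\rangle_\Delta^{1/2}J$, this proves \eqref{A2}.

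For $\xi\ne0$ put $\omega=\xi^*G\xi$ and $\xi'=\langle G\rangle_\Delta\xi$. Pointwise, $\langle\omega\rangle_\Delta^2=|\xi^*\xi'|^2\le\omega\,\xi'^*G^{-1}\xi'$. Divide by $\omega$, average over $\Delta$, and use \eqref{A2}. The result is the scalar $A_2$ bound
\begin{equation}\label{a2}
\langle\omega\rangle_\Delta\langle\omega^{-1}\rangle_\Delta\le c_T^2 .
\end{equation}

{\bf Step 2.} In general, $B$ is finite and we take $v_n$ from Lemma \ref{lA}. Then $\|S_{n,T}^{-1}\|\le\|S_T^{-1}\|$, so \eqref{A2} and \eqref{a2} hold uniformly in $n$. By the reverse H\"older inequality \cite{CF74}, \eqref{a2} implies $\langle\omega^s\rangle_{[0,T]}^{1/s}\le C\langle\omega\rangle_{[0,T]}$, where $s>1$ and $C$ depend only on $c_T$. Thus $H_n$ is bounded in $L^s((0,T))$. The primitive of any weak limit point agrees with $B$ at rational points, and hence on $[0,T)$ by monotonicity. So $B$ is locally absolutely continuous. Now $G\in\cG$ by Theorem \ref{tS}, and \eqref{A2} passes to the limit because $\langle G_n\rangle_\Delta\to\langle G\rangle_\Delta$.
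\end{proof}

\section{The $\cA$-Equation}\label{s5}

\begin{proof}[Proof of Theorem \ref{MT1}]
In view of Theorems \ref{tN}, \ref{tS}, and \ref{tP}, it suffices to put the solutions of \eqref{Geq} with initial value $\Phi$ into one-to-one correspondence with those $G\in\cG$ whose Weyl--Titchmarsh function is $\vp$. The Laplace transform of $\Psi'$ is $-(\theta_\ell+\ka)$, and $I+\ka\ka^*D=D$. So Definition \ref{d2}\,$(c)$ reads
\begin{equation}\label{ric}
\frac{d}{d\ell}\theta_\ell=-2iz(I+\theta_\ell\ka^*)D(\ka+\theta_\ell).
\end{equation}
By \eqref{kappa}, this is the Riccati equation for the quotient $Y_2Y_1^{-1}$ of the blocks of a solution of $Y'=izJGY$.

Let $G\in\cG$ be given. Since $\psi$ has rank $m_1$ and $\psi^*J\psi\ge0$, its upper block $\psi_1$ is invertible. The quotient $\theta_\ell=\psi_2(\ell,\dott)\psi_1(\ell,\dott)^{-1}$ is the Weyl--Titchmarsh function of $G(\ell+\dott)$, and it solves \eqref{ric}. The Hamiltonian $G(\ell+\dott/y)$ has the Weyl--Titchmarsh function $\theta_\ell(yz)$. At a Lebesgue point $\ell$ it tends in $L^1_\loc$ to the constant $G(\ell)$ as $y\to\infty$. For this constant Hamiltonian $\psi=e^{ixz}\col{I}{-\ka(\ell)}$. By Lemma \ref{lW}\,$(ii)$, $\theta_\ell(iy)\to-\ka(\ell)$, which is Definition \ref{d2}\,$(b)$.

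Conversely, let a solution be given and define $G$ by \eqref{kappa}. Solve $Y_1'=iz[I\ 0]JG\col{I}{\theta}Y_1$, $Y_1(0)=I$. By \eqref{ric}, $Y=\col I\theta Y_1$ solves $Y'=izJGY$, and $Y^*JY\ge0$. By Lemma \ref{lW}\,$(i)$, $\theta_0=\vp$ is the Weyl--Titchmarsh function of $G$, and $\theta_\ell$ is the family constructed above.
\end{proof}

We now return to \eqref{Aeq}.

\begin{lemma}\label{lD}
Let $v\in C^1$ and $1\le p\le\infty$. The norms of $E$ and $E^*$ in $L^p((0,T))$ are at most $\cosh\|q\|_1$. Hence the norm of $S_T^{-1}$ in $L^p((0,T))$ is at most $\cosh^2\|q\|_1$.
\end{lemma}
\begin{proof}
The second block column of \eqref{Theta} states that $E(e^{-2iz\dott}I)(x)=e^{-ixz}u_{22}(x,z)$. Iterating \eqref{dirac}, we therefore find
\begin{multline*}
\int_0^xE(x,x-\tau)e^{2iz\tau}d\tau=e^{ixz}u_{22}(x,z)-I\\
=\sum_{k\ge1}\int_{x>s_1>\dots>s_{2k}>0}q(s_1)q(s_2)^*\cdots q(s_{2k})^*\,e^{2iz(s_1-s_2+\dots-s_{2k})}\,ds .
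\end{multline*}
Replace $x$ by $T$ and each factor by its norm. Let $\phi(\tau)\,d\tau$ be the sum over $k$ of the images of the resulting measures under $\tau=s_1-s_2+\dots-s_{2k}$. Then $\|E(x,t)\|\le\phi(x-t)$ and $\int\phi\,d\tau=\cosh\|q\|_1-1$. Young's inequality and \eqref{E} finish the proof.
\end{proof}

\begin{proposition}\label{pD}
For each $q\in L^1((0,T))$ there is exactly one $\cA(\dott,\dott)\in\cX$ satisfying \eqref{m1} and \eqref{m2} with $\cA=\cA(\dott,0)$. It depends on $q$ in a locally Lipschitz way. It is the restriction of the $\cA$-function of any $v\in L^1_\loc$ with $v=-iq^*$ on $(0,T)$, and $\|W_T\|\le\tanh\|q\|_1$.
\end{proposition}
\begin{proof}
Equations \eqref{m1} and \eqref{m2} together are equivalent to
\begin{equation}\label{back}
\cA(x,\ell)=q(x+\ell)-\int_\ell^{x+\ell}Q(x+\ell-s,s)\,ds=:(\cT_q\cA)(x,\ell),\qquad x+\ell<T .
\end{equation}
Give $\cX$ the norm $\|\cA\|_\eta=\sup_\ell\int_0^Te^{-\eta x}\|\cA(x,\ell)\|\,dx$, and put
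\[
\sigma=\sup_\ell\int_\ell^Te^{-\eta(s-\ell)}\|q(s)\|\,ds .
\]
Then $\sigma\to0$ as $\eta\to\infty$. The map $\cT_q$ acts in $\cX$, by continuity of translations in $L^1$. Fubini's theorem gives
\begin{gather*}
\|\cT_q\cA\|_\eta\le\sigma(1+\|\cA\|_\eta^2),\qquad\|\cT_q\cA-\cT_{\wt q}\cA\|_\eta\le(1+\|\cA\|_\eta^2)\|q-\wt q\|_1,\\
\|\cT_q\cA-\cT_q\wt\cA\|_\eta\le\sigma(\|\cA\|_\eta+\|\wt\cA\|_\eta)\|\cA-\wt\cA\|_\eta .
\end{gather*}
The last estimate with large $\eta$ gives uniqueness. Now fix $\eta$ with $\sigma\le1/8$. For $\|\wt q-q\|_1\le1/8$, the map $\cT_{\wt q}$ is a contraction of the closed unit ball with constant $1/2$. This gives existence and the Lipschitz dependence.

For $v\in C^1$, the $\cA$-function solves \eqref{back} by \cite[Theorem 1.6]{GS20}, and $S_T\ge(\cosh\|q\|_1)^{-2}I$ by Lemma \ref{lD}. For general $v$, take $v_n\in C^1$ with $v_n\to v$ in $L^1_\loc$. Lemma \ref{lW} gives $\Phi_n(\dott,\ell)\to\Phi(\dott,\ell)$ in $L^2_\loc$ for each $\ell$. So both statements pass to the limit.
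\end{proof}

\section{The Inverse Approach}\label{s6}

\begin{lemma}\label{lI}
Let $\cA_0\in L^1((0,T))$ satisfy $S_T>0$. There are an open neighborhood $\cU$ of $\cA_0$ in $L^1((0,T))$, on which $S_T>0$, and a constant $C$ such that
\begin{equation}\label{lip}
\|q-\wt q\|_1\le C\|\cA-\wt\cA\|_1
\end{equation}
whenever $\cA,\wt\cA\in\cU$ belong to $C^1$ potentials.
\end{lemma}
\begin{proof}
Say that a kernel $k$ is \emph{dominated} by $\phi\in L^1(\bbR)$ if $\|k(x,t)\|\le\phi(x-t)$, and call $\int\phi$ the mass. On any interval $(0,\ell)$, compositions of dominated kernels are dominated by the convolutions. If $W_a$ denotes convolution with $a$, the kernel of $W_aW_b^*$ is dominated with mass $\|a\|_1\|b\|_1$.

{\bf Step 1.} Choose a continuous $a$, a number $\ve>0$, and a ball $\cU$ around $\cA_0$ such that
\[
S_T\ge\ve I,\qquad\|\cA-a\|_1(\|\cA\|_1+\|a\|_1)\le1/2\qquad(\cA\in\cU).
\]
Let $\cA\in\cU\cap C^1$ and $\ell\le T$. Write $S_\ell=I-s_0-s_1$ with $s_0=W_aW_a^*$. The kernel of $s_0$ is bounded by $c=\|a\|_2^2$. That of $s_1$ is dominated by a continuous function $\phi_1$, independent of $\ell$, of mass at most $1/2$. Hence $R=(I-s_1)^{-1}$ exists, and $R-I$ is dominated by $\sum_{j\ge1}\phi_1^{*j}$, which has mass at most $1$. In the identity
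\[
S_\ell^{-1}=R+R\big(s_0+s_0S_\ell^{-1}s_0\big)R ,
\]
the last term has a kernel bounded by $4(c+Tc^2/\ve)$. Thus all $\Gamma_\ell$, $\ell\le T$, are dominated by a single function, whose mass is bounded uniformly for $\cA\in\cU$. All kernels are continuous, so these bounds hold at every point of $[0,\ell]^2$. In particular, they hold for $E(x,t)=\Gamma_x(x,t)$.

{\bf Step 2.} One has $S_\ell^{-1}-\wt S_\ell^{-1}=S_\ell^{-1}(\wt S_\ell-S_\ell)\wt S_\ell^{-1}$. The middle factor is dominated, independently of $\ell$, with mass $(\|\cA\|_1+\|\wt\cA\|_1)\|\cA-\wt\cA\|_1$. By Step 1, all $\Gamma_\ell-\wt\Gamma_\ell$, and hence $E-\wt E$, are dominated by one function of mass at most $C\|\cA-\wt\cA\|_1$. Now \eqref{lip} follows from $q=E\cA$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT2}]
Proposition \ref{pD} gives the necessity of $S_T>0$, the identification of a solution with the $\cA$-function, the Lipschitz property of $v\mapsto\cA$, and $(iii)$.

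Let $S_T>0$, and choose $\cA_n\in C^1([0,T])$ with $\cA_n\to\cA$ in $L^1$. For large $n$ these belong to $C^1$ potentials, by Proposition \ref{pGS}. By \eqref{lip}, $q_n$ converges in $L^1$ to some $q$. By Proposition \ref{pD}, the solution of \eqref{back} for this $q$ has the initial value $\cA$. This proves existence.

Next let $q,\wt q\in L^1((0,T))$ be arbitrary, with $\cA,\wt\cA\in\cU$. Approximating $q$ and $\wt q$ by smooth functions and using Proposition \ref{pD}, we see that \eqref{lip} still holds. This proves uniqueness and the Lipschitz property of the inverse.

For smooth potentials, \eqref{E} gives $q=E\cA$ and $\cA=S_TE^*q$. By Lemma \ref{lD},
\[
\|q\|_p\le C\|\cA\|_p,\qquad\|\cA\|_p\le C\|q\|_p ,
\]
where $C$ depends only on $m_1$ and on bounds for $\|q\|_1$ and $\|\cA\|_1$. In general, mollify whichever of $q$, $\cA$ is known to lie in $L^p$. The corresponding other functions converge in $L^1$ and are bounded in $L^p$, so their limit lies in $L^p$.
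\end{proof}

\begin{corollary}\label{cB}
Let $\cA\in L^1_\loc([0,\infty))$ and $T_*=\sup\{T\,|\,S_T>0\}$. Then $T_*>0$, and \eqref{Aeq} is solvable on $x+\ell\le T$ exactly when $T<T_*$. If $T_*<\infty$, then
\[
\int_0^T\|v(x)\|\,dx\ge\operatorname{artanh}\|W_T\|\longrightarrow\infty\qquad(T\uparrow T_*).
\]
\end{corollary}
\begin{proof}
Convolution with an $L^1$ function is compact on a bounded interval. So $\|W_T\|$ is continuous and nondecreasing in $T$, and it tends to $0$ as $T\downarrow0$. Now apply Theorem \ref{MT2}.
\end{proof}

\begin{remark}
The bound in Theorem \ref{MT2}\,$(iii)$ is sharp. Let $m_1=m_2=1$ and $\alpha>0$, and let $q_n$ equal $n\alpha$ on $(0,1/n)$ and zero elsewhere. Then $G_n$ tends to the constant Hamiltonian with $\ka=\tanh\alpha$. By Lemma \ref{lW}, $W_{n,T}\to(\tanh\alpha)I$ strongly. \hfill$\diamond$
\end{remark}

\appendix
\section{Proof of Theorem \ref{MT3}}\label{sA}

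{\bf Step 1.} Let $P\subset[0,1/100]$ be a nonempty perfect set that is linearly independent over $\mathbb Q$; see \cite[Ch.~5]{Ru62}. Let $\mu$ be an even probability measure without atoms on $P\cup(-P)$. With powers understood as convolution powers, put
\[
\nu=\mu^2-\mu^4,\qquad\cA=\nu(\dott-1).
\]
Then $\cA$ has no atoms and is supported in $[0.96,1.04]$. The Fourier transform of $\mu$ takes values in $[-1,1]$, so that of $\nu$ takes values in $[0,1/4]$. Thus $\|W\|\le1/4$ and $S_T\ge(15/16)I$. Theorem \ref{MT1} provides a unique $G\in\cG$.

Fix $T=3$ and write $S=S_T$. For a bounded Borel function $h$ on $[0,3]$, extended by zero, $Sh$ is given at every point of $[0,3]$ by
\begin{equation}\label{Sh}
Sh=h-\nu*\big(\mathbf 1_{[1,4]}\,(\nu*h)\big).
\end{equation}
Since $\nu$ has no atoms, $S$ maps $C([0,3])$ into itself.

{\bf Step 2.} Suppose that $G$ has bounded variation on $[0,3]$, and take $v_n$ from Lemma \ref{lS}. By Lemma \ref{lD}, the operators $S_n^{-1}$ have norm at most some $C$ in both $L^2$ and $L^\infty$. By Lemma \ref{lW}, $S_n\to S$ strongly in $L^2$, and hence $S_n^{-1}\to S^{-1}$ strongly. It follows that $\|h\|_\infty\le C\|Sh\|_\infty$ for all $h\in C([0,3])$.

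By the Hahn--Banach theorem, for each $x_0\in[0,3]$ there is a measure $\lambda$ on $[0,3]$ of total variation at most $C$ such that
\begin{equation}\label{HB}
h(x_0)=\int Sh\,d\lambda
\end{equation}
for all continuous $h$. Both sides are integrals of $h$ against finite Borel measures. So \eqref{HB} holds for all bounded Borel $h$.

{\bf Step 3.} We use the generalized characters associated with independent sets (cf.\ \cite[Ch.~5]{Ru62}). Each $x$ in the group generated by $P$ is uniquely a finite sum $\sum n_jp_j$ with distinct $p_j\in P$ and nonzero integers $n_j$. Put $N(x)=\sum|n_j|$. For $s\in[0,1]$, define $\chi(x)=(is)^{N(x)}$ on this group and $\chi(x)=0$ elsewhere, with $\chi(0)=1$. The sets $\{N\le n\}$ are compact, so $\chi$ is Borel, and $|\chi|\le1$.

For every $x\in\bbR$, one has $\chi(x-t)=is\chi(x)$ for all but finitely many $t\in P\cup(-P)$. With $\chi_0=\chi(\dott-x_0)$, this gives
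\[
\mu*(\chi_0g)=is\chi_0\,(\mu*g),\qquad\nu*(\chi_0g)=-\chi_0\,(\nu_s*g),\qquad\nu_s:=s^2\mu^2+s^4\mu^4,
\]
everywhere, for each bounded Borel $g$. By \eqref{Sh},
\[
S(\chi_0h)=\chi_0(h-L_sh),\qquad L_sh:=\nu_s*\big(\mathbf 1_{[1,4]}\,(\nu_s*h)\big).
\]
Apply \eqref{HB} to $\chi_0h$. Since $x_0$ is arbitrary, we conclude that
\begin{equation}\label{low}
\|h\|_\infty\le C\|h-L_sh\|_\infty,\qquad h\in C([0,3]),\quad0\le s\le1 .
\end{equation}

{\bf Step 4.} The operators $L_s$ in $C([0,3])$ preserve positivity and are norm continuous in $s$, and $L_0=0$. By \eqref{low} and the method of continuity, $I-L_s$ is invertible for all $s\in[0,1]$. Put $h_s=(I-L_s)^{-1}1$. The minimum of $h_s$ is continuous in $s$ and equals $1$ at $s=0$. It never lies in $[0,1)$, because $h_s=1+L_sh_s$. Thus $h_1\ge1$.

Let $c$ be the minimum of $h_1$ on $\Delta=[3/2,5/2]$. The positive measure $\nu_1*\nu_1$ is even, has mass $4$, and is supported in $[-0.08,0.08]$. Therefore, on $\Delta$,
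\[
h_1=1+L_1h_1\ge1+c\,\nu_1*\nu_1*\mathbf 1_\Delta\ge1+2c .
\]
This gives $c\ge1+2c$, which contradicts $c\ge1$. \qed

\begin{thebibliography}{99}

\bibitem{AHM05} S.~Albeverio, R.~Hryniv, and Ya.~Mykytyuk, {\it Inverse spectral problems for Dirac operators with summable potentials}, arXiv:math/0701158.

\bibitem{AD08} D.~Z.~Arov and H.~Dym, {\it $J$-Contractive Matrix Valued Functions and Related Topics}, Cambridge Univ. Press, 2008.

\bibitem{Bel07} M.~I.~Belishev, {\it Recent progress in the boundary control method}, Inverse Problems {\bf 23}, R1--R67 (2007).

\bibitem{Be01} C.~Bennewitz, {\it A proof of the local Borg--Marchenko theorem}, Commun. Math. Phys. {\bf 218}, 131--132 (2001).

\bibitem{Be18} R.~V.~Bessonov, {\it Sampling measures, Muckenhoupt Hamiltonians, and triangular factorization}, arXiv:1603.07533.

\bibitem{Be19} R.~V.~Bessonov, {\it Wiener--Hopf operators admit triangular factorization}, arXiv:1805.08115.

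\bibitem{BG25} R.~V.~Bessonov and P.~V.~Gubkin, {\it Direct and inverse spectral continuity for Dirac operators}, arXiv:2505.00485.

\bibitem{BR16} R.~V.~Bessonov and R.~V.~Romanov, {\it An inverse problem for weighted Paley--Wiener spaces}, Inverse Problems {\bf 32} (2016), arXiv:1509.08117.

\bibitem{CF74} R.~R.~Coifman and C.~Fefferman, {\it Weighted norm inequalities for maximal functions and singular integrals}, Studia Math. {\bf 51}, 241--250 (1974).

\bibitem{De06} S.~A.~Denisov, {\it Continuous analogs of polynomials orthogonal on the unit circle and Krein systems}, Int. Math. Res. Surv. {\bf 2006}, Art. 54517.

\bibitem{GS20} F.~Gesztesy and A.~L.~Sakhnovich, {\it The inverse approach to Dirac-type systems based on the $A$-function concept}, J. Funct. Anal. {\bf 279} (2020), arXiv:1903.00779.

\bibitem{GS00} F.~Gesztesy and B.~Simon, {\it A new approach to inverse spectral theory, II. General real potentials and the connection to the spectral measure}, Ann. of Math. {\bf 152}, 593--643 (2000).

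\bibitem{MP14} Ya.~V.~Mykytyuk and D.~V.~Puyda, {\it On the accelerants of non-self-adjoint Dirac operators}, arXiv:1410.3210.

\bibitem{Re03} C.~Remling, {\it Inverse spectral theory for one-dimensional Schr\"odinger operators: the $A$ function}, Math. Z. {\bf 245}, 597--617 (2003).

\bibitem{Ru62} W.~Rudin, {\it Fourier Analysis on Groups}, Interscience, New York, 1962.

\bibitem{Sa15} A.~L.~Sakhnovich, {\it Inverse problem for Dirac systems with locally square-summable potentials and rectangular Weyl functions}, J. Spectr. Theory {\bf 5}, 547--569 (2015).

\bibitem{Sa16} A.~L.~Sakhnovich, {\it On accelerants and their analogs, and on the characterization of the rectangular Weyl functions for Dirac systems with locally square-integrable potentials on a semi-axis}, arXiv:1611.00550.

\bibitem{SSR13} A.~L.~Sakhnovich, L.~A.~Sakhnovich, and I.~Ya.~Roitberg, {\it Inverse Problems and Nonlinear Evolution Equations}, De Gruyter, Berlin, 2013.

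\bibitem{Si99} B.~Simon, {\it A new approach to inverse spectral theory, I. Fundamental formalism}, Ann. of Math. {\bf 150}, 1029--1057 (1999).

\bibitem{WP38} N.~Wiener and H.~R.~Pitt, {\it On absolutely convergent Fourier--Stieltjes transforms}, Duke Math. J. {\bf 4}, 420--436 (1938).

\bibitem{Ze25} J.~Zeng, {\it Gelfand--Levitan condition for Dirac operators}, arXiv:2508.09002.

\end{thebibliography}

\end{document}
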